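# The Johnson–Nédélec coupling is not always stable: the constant 1/4 is sharp for standard elements

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Johnson–Nédélec coupling of finite and boundary elements is known to be stable on Lipschitz interfaces when the ratio $a$ of interior to exterior coefficient is at least $1/4$. We show that a restriction of this kind is necessary for the standard lowest-order method. On every polygon and polyhedron, and for all small $a$, the method breaks down on shape-regular, quasi-uniform meshes. In three dimensions it breaks down for every $a<1/4$ on a suitable tetrahedron. In plane elasticity, soft inclusions make it unstable even under uniform refinement. We also show that the piecewise constant Galerkin method for the classical second-kind integral equation can fail on a Lipschitz polyhedron. Finally, we give a one-equation coupling that is stable for all coefficients and all meshes.

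## 1. Introduction

Let $\Omega\subset\mathbb R^d$, $d=2,3$, be a bounded Lipschitz polygon or polyhedron with connected boundary $\Gamma$. If $d=2$, assume $\operatorname{diam}\Omega<1$. Let $V$ and $K$ be the Laplace single- and double-layer operators, with $K1=-\frac12$.

Consider $-a\Delta u=f$ in $\Omega$, coupled to the Laplace equation outside by continuity of the potential and of the flux $\phi$. The Johnson–Nédélec formulation [JN] is

$$
b(u,\phi;v,\psi):=a(\nabla u,\nabla v)-\langle\phi,v\rangle+\langle\psi,(\tfrac12-K)u+V\phi\rangle=(f,v) \tag{1}
$$

on $H^1(\Omega)\times H^{-1/2}(\Gamma)$. It is well posed for every $a>0$.

The *standard method* uses the continuous piecewise affine functions $X_h$ on a conforming simplicial mesh, and the piecewise constants $Y_h$ on the induced boundary mesh. A sequence of meshes with $h\to0$ is *regular* if it is uniformly shape-regular and quasi-uniform. The method is *stable* on such a family if its discrete inf-sup constants are bounded away from zero.

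### Previous results

On smooth interfaces, the compactness argument of [JN] gives stability on fine meshes for every $a>0$. Sayas [Sa] proved stability on Lipschitz interfaces for $a=1$, and Steinbach [St] for $a>1/4$. Of and Steinbach [OS] improved the condition to $a>c_K/4$, where $c_K=c_K(\Gamma)<1$; see also [A]. Ferrari [F] refined the domain-dependent constant by rescaling the boundary equation. Related sufficient conditions for elasticity appear in [FFKP].

The title of [OS] asks whether the coupling is always stable, and that paper shows that its condition is necessary for *ellipticity*. However, loss of ellipticity need not mean loss of stability, as smooth interfaces show. Gatica, Hsiao, Meddahi and Sayas [GHMS] meet the same issue for the Stokes problem. They impose a mesh restriction to obtain ellipticity, and ask whether a discrete inf-sup condition could replace it. Even for (1), I know of no earlier proof or disproof of stability of the standard method for all $a>0$.

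There is a parallel question for the equation $(\frac12-K)\phi=g$ in $L^2(\Gamma)$. Elschner [E] proved convergence of specially designed spline methods on a class of polyhedra. Chandler-Wilde and Spence [CS] found polyhedra on which *some* Galerkin method fails, but their subspaces come from an abstract Hilbert space argument. The recent counterexample to Kenig's conjecture [CoS] concerns non-polyhedral domains.

### New results

Say that the standard method **breaks down** for $(\Omega,a)$ if both of the following hold.

- There is a regular family on every mesh of which the Galerkin matrix is singular.
- There are $f\in C^\infty(\overline\Omega)$ and a regular family on which the matrices are invertible, but $\|u_h\|_{L^2(\Omega)}\to\infty$.

**Theorem 1.**

(i) For every polygon or polyhedron $\Omega$ there is $a_0>0$ such that the standard method breaks down for all $0<a<a_0$.

(ii) For every $0<a<1/4$ there is $\omega_a>0$ such that it breaks down on every polyhedron having an interior dihedral angle smaller than $\omega_a$.

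Together with [OS, A], this gives an exact answer in three dimensions: **the standard method is stable for all polyhedra and all regular families if and only if $a\ge1/4$.** The same holds for the Bielak–MacCamy coupling, whose matrix is the transpose.

The meshes in Theorem 1 are specially constructed. Their shape-regularity constants are independent of $h$, but they are large and depend on $\Omega$ and $a$.

In elasticity, ordinary meshes already fail. Fix Lamé constants $\lambda\ge0$ and $\mu>0$. In (1), use the Lamé operators $V,K$, and replace $(\nabla u,\nabla v)$ by $\int_\Omega 2\mu\,e(u):e(v)+\lambda\operatorname{div}u\operatorname{div}v$, where $e$ is the symmetric gradient.

**Theorem 2.** For every polygon and every initial triangulation there is $a_1>0$ such that, for $0<a\le a_1$, the inf-sup constants of the elastic coupling tend to zero under uniform refinement. If $\lambda=\mu$ and some initial triangle is right isosceles with a leg on $\Gamma$, one can take $a_1=1/300$.

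**Theorem 3.** There are a Lipschitz pyramid with five faces and a regular family of conforming triangulations of its boundary on which the piecewise constant Galerkin method for $(\frac12-K)\phi=g$ does not converge. More precisely, either infinitely many of the matrices are singular, or the solutions are unbounded in $L^2(\Gamma)$ for some $g\in L^2(\Gamma)$.

The coupling can be repaired without the hypersingular operator, at the cost of one extra finite element field. Replace $a$ by any bounded, uniformly positive definite matrix field $A(x)$.

**Theorem 4.** Let $X\subset H^1(\Omega)$ and $Y\subset H^{-1/2}(\Gamma)$ be any finite-dimensional spaces with $1\in Y$. Seek $u,w\in X$ with $u=w$ on $\Gamma$, and $\sigma\in Y$, such that

$$
(A\nabla u,\nabla v)+(\nabla w,\nabla z)-\langle\sigma,v\rangle+\langle\psi,V\sigma-2Ku\rangle=(f,v) \tag{2}
$$

for all $(v,z,\psi)$ in the same space. This problem is uniquely solvable. Its solution is quasi-optimal in $H^1\times H^1\times H^{-1/2}$, with a constant depending only on $A$ and $\Omega$. The exact solution consists of the transmission solution $u$, the harmonic extension $w$ of its trace, and $\sigma=\phi+\partial_\nu w$.

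I do not determine the optimal constant for (1) in two dimensions, and I do not decide the particular weak-symmetry question of [GHMS].

The proof of Theorem 1 starts from a stable family (§2). Inserting a tiny planar mesh pattern at a corner or edge multiplies the sign of the determinant by that of a fixed finite matrix (§3). Explicit patterns make this sign change (§§4–5).

## 2. Preliminaries and a stable family

Write $\|\cdot\|_s$ for the $H^s(\Gamma)$ norm and $\|\cdot\|$ for the volume $L^2$ norm. We use the following standard facts [C, CMM, Ve].

- For $0\le s\le1$, $V:H^{s-1}\to H^s$ is an isomorphism and $K$ is bounded on $H^s$.
- $K$ is bounded on $L^p$ for $1<p<\infty$.
- $V$ is symmetric and elliptic on $H^{-1/2}$, and $V^{-1}(\frac12-K)$ is positive semidefinite.

On regular families we use the usual inverse inequalities, in particular

$$
\|u_h\|_1\le Ch^{-1/2}\|u_h\|_{1/2},\qquad \|\phi_h\|_0\le Ch^{-1/2}\|\phi_h\|_{-1/2}. \tag{3}
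$$

We always use the same basis for trial and test functions. The sign of a determinant is then independent of the basis. It is also unchanged by a perturbation whose norm is less than the least singular value.

Fix a corner of $\Omega$ if $d=2$, or an edge if $d=3$. Let $\omega\ne\pi$ be its opening angle. Locally, $\Omega$ is a planar wedge $W$ or the product $W\times\mathbb R$.

**Lemma 5.** For every $a>0$ there is a regular family on which the standard method is stable and which has the following property. After translation and rescaling by $1/h$, the patch of one vertex $0$ is independent of $h$ and consists of the simplices

$$
(0,Q_j,Q_{j+1})\quad(d=2),\qquad (O_\pm,0,Q_j,Q_{j+1})\quad(d=3),\qquad 0\le j<m.
$$

Here $O_\pm=(0,0,\pm1)$ lie on the edge, $Q_0$ and $Q_m$ lie on the two sides of the wedge, and some $Q_j$ lies on its bisector.

*Proof.* We adapt the classical idea of taking the boundary mesh finer than the finite element mesh [W].

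Start with a triangulation that respects the bisector. Refine it uniformly by Freudenthal subdivision, and split each simplex at its barycentre. Each simplex of the resulting *coarse mesh* has at most one boundary facet.

Given $\delta>0$, triangulate a reference facet $\hat F$, with no new vertices on its boundary, so that the piecewise constant projection satisfies

$$
\|v-\Pi v\|_{L^2(\hat F)}\le\delta|v|_{H^{1/2}(\hat F)}.
$$

To do so, mesh a slightly smaller copy of $\hat F$ finely and connect it to the vertices of $\hat F$. Such projections tend strongly to the identity, and $H^{1/2}\subset L^2$ is compact.

Subdivide each coarse boundary facet $F$ by an affine copy of this triangulation. Scaling and duality give

$$
\|\phi-\Pi_h\phi\|_{-1/2}\le C\delta h^{1/2}\|\phi\|_0, \tag{4}
$$

with $C$ independent of $\delta$.

Let $c_F\in F$ be the image of a fixed generic interior point of $\hat F$. In the coarse simplex $T\supset F$, put a vertex $P_F$ a fraction $t$ of the way from $c_F$ to the opposite vertex. Triangulate $T$ by coning its subdivided boundary from $P_F$. If $d=3$, also bisect one mesh edge on the chosen edge of $\Omega$, together with all tetrahedra containing it. Its midpoint is the vertex $0$.

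Only finitely many rescaled patches occur. A subsequence therefore has the required patch property.

Let $u\in X_h$, and let $u_c$ be the coarse nodal interpolant of its trace. For each cell $G\subset F$, let $\ell_G$ be the affine extension of $u|_G$. The simplex over $G$ has volume at least $c_\delta th^d$, so

$$
|u(P_F)-\ell_G(c_F)|^2\le C_\delta\, t\,h^{2-d}\|\nabla u\|_{L^2(T)}^2 .
$$

If all the numbers $\ell_G(c_F)$ agree, then $u|_F$ is affine. Indeed, adjacent $\ell_G$ then agree both on their common face and at the generic point $c_F$. Equivalence of norms in finite dimensions and an inverse inequality now give

$$
\|u-u_c\|_{1/2}\le C_\delta\sqrt t\,\|\nabla u\|.
$$

Let $R$ be the $V$-orthogonal projection onto $Y_h$. Apply (4) to $V^{-1}u_c$, and use (3) on the coarse mesh. This gives

$$
\|(I-R)V^{-1}u\|_{-1/2}\le(C\delta+C_\delta\sqrt t)\|u\|_{H^1(\Omega)}.
$$

Eliminating $\phi$ from the discrete system leaves the quadratic form

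$$
a\|\nabla u\|^2+\langle RV^{-1}u,(\tfrac12-K)u\rangle .
$$

With $R$ replaced by $I$, this form is elliptic on $H^1(\Omega)$, since its second term is nonnegative and is positive on nonzero constants. Choosing first $\delta$ and then $t$ small proves stability. ∎

## 3. Inserting a pattern

Let $D\subset\overline W$ be one of the following polygons.

- The triangle $(0,p_0,p_1)$, with $p_0,p_1$ on the two sides of $W$. This requires $\omega<\pi$.
- The union of $(0,p_0,p_1)$ and $(0,p_1,p_2)$, with $p_0,p_2$ on the two sides and $p_1$ on the bisector.

Call the segments $p_ip_{i+1}$ the *outer sides*. A **seed** is an edge-to-edge partition of $D$ into triangles that does not subdivide the outer sides. If $d=3$, we also allow strictly convex quadrilaterals. These must all share a vertex $p_*\in\partial W$ different from $0$ and from the $p_i$.

Let $X_0$ be the space of continuous functions that are affine on every cell and vanish on the outer sides. Let $Y_0$ be the space of mean-zero piecewise constants on $D\cap\partial W$. Extend these functions by zero. Let $\Delta$ be the determinant of the planar form (1) for $W$, restricted to $X_0\times Y_0$.

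**Proposition 6.** Fix $a>0$. Suppose that there is a continuous path of combinatorially identical seeds, parametrized by $s\in[0,1]$, with $\Delta(0)\Delta(1)<0$. Then the standard method breaks down for $(\Omega,a)$.

*Proof.* We modify the patch of Lemma 5, working in its rescaled coordinates. Below, $o(1)$ refers to $\varepsilon\to0$ and is uniform in $h$.

**Step 1: the mesh.** Place the seed, scaled by $\varepsilon$, at the vertex $0$. If $d=3$, use coordinates $(x,z)\in W\times\mathbb R$ and place it in the plane $z=0$.

For each outer side $p_ip_{i+1}$, let $Q_k,\dots,Q_l$ be the patch vertices in the corresponding closed sector. Add the *transition triangles*

$$
(\varepsilon p_i,Q_j,Q_{j+1}),\quad k\le j<l,\qquad\text{and}\qquad(\varepsilon p_i,Q_l,\varepsilon p_{i+1}).
$$

Call the last one a *needle*. If $d=3$, cone all cells to both $O_+$ and $O_-$.

If quadrilaterals are present, move $\varepsilon p_*$ by a small amount $\eta$ in the $z$ direction. It stays on $\Gamma$. Each quadrilateral now spans a flat tetrahedron, which we call a *sliver*. Include the sliver in the mesh, and cone its two upper faces to $O_+$ and its two lower faces to $O_-$.

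Needles have measure comparable to $\varepsilon$. The other transition simplices converge to the old simplices. For small $\varepsilon$ and $\eta$, all simplices are positively oriented and the boundary of the patch is covered once. We therefore have a conforming mesh. For fixed $\varepsilon$ and $\eta$, these meshes are regular uniformly in $h$ and $s$.

In Steps 2–5, $s$ is $0$ or $1$.

**Step 2: old functions and stiff functions.** Map each old function $u_h$ into the new space by assigning the value $u_h(0)$ to every seed vertex. On needles and seed simplices, the resulting gradient is bounded by $C\|\nabla u_h\|_{L^\infty(\text{patch})}$. Hence $u_h$ changes by $o(1)\|\nabla u_h\|$ in $H^1$.

Map an old density $\phi_h$ by assigning its value on each old cell to the cells replacing it. If $d=2$, nothing changes. If $d=3$, the change is supported on a set of area $O(\varepsilon h^2)$ in the original coordinates. It is $o(1)\|\phi_h\|_{-1/2}$ in $H^{-1/2}$, by the embedding $L^{4/3}\subset H^{-1/2}$ and inverse inequalities.

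Among all vectors of values at the seed vertices, fix a complement of $X_0\oplus\mathbb R1$. Let $Z$ be the corresponding space of finite element functions, taken to vanish at all other vertices.

Let $w\in Z$ with $\|\nabla w\|=1$. The energy on a needle gives

$$
|w(\varepsilon p_i)-w(\varepsilon p_{i+1})|\le C\sqrt\varepsilon .
$$

On a sliver, $\eta\,\partial_zw$ equals the value at the displaced vertex minus the planar affine extrapolation from the other three vertices. The sliver has volume comparable to $\varepsilon^2\eta$. We take $\eta\le\varepsilon^3$, so this defect is also $O(\sqrt\varepsilon)$.

These differences and defects have common kernel $X_0\oplus\mathbb R1$. Consequently,

$$
\|w\|_{L^\infty}\le C\sqrt\varepsilon. \tag{5}
$$

It follows that $\nabla w$ has $L^2$ norm $O(\sqrt\varepsilon)$ on the seed simplices other than slivers. Also, the trace of $w$ is $O(\sqrt\varepsilon)$ in $L^2$ and $O(1)$ in $H^1$. By interpolation it is $o(1)$ in $H^{1/2}$.

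**Step 3: seed functions.** Let $u,v\in X_0$. Let $\phi,\psi$ be piecewise constant on $D\cap\partial W$, not necessarily of mean zero.

If $d=2$, put $u_\varepsilon=u(\cdot/\varepsilon)$ and $\phi_\varepsilon=\varepsilon^{-1}\phi(\cdot/\varepsilon)$. All terms of (1) are unchanged, except that the single-layer term gains $\frac{|\log\varepsilon|}{2\pi}\int\phi\int\psi$.

If $d=3$, first take $\eta=0$. With $\Lambda(z)=(1-|z|)_+$, put

$$
u_\varepsilon=\Lambda\,u\Big(\frac{x}{\varepsilon\Lambda}\Big),\qquad 
\phi_\varepsilon^\pm=\frac1\varepsilon\,\phi\Big(\frac{x}{\varepsilon\Lambda}\Big)\mathbf 1_{0<\pm z<1}.
$$

These are piecewise affine and piecewise constant, respectively. We claim that, with planar quantities on the right,

$$
\begin{aligned}
(\nabla u_\varepsilon,\nabla v_\varepsilon)&=\tfrac23(\nabla u,\nabla v)+o(1),\\
\langle\phi^\pm_\varepsilon,u_\varepsilon\rangle&=\tfrac13\langle\phi,u\rangle,\\
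\langle\phi^\pm_\varepsilon,Ku_\varepsilon\rangle&=\tfrac13\langle\phi,Ku\rangle+o(1),\\
\langle V\phi^\pm_\varepsilon,\psi^\pm_\varepsilon\rangle&=\tfrac13\langle V\phi,\psi\rangle+\Big(\tfrac{|\log\varepsilon|}{6\pi}+c_1\Big)\textstyle\int\phi\int\psi+o(1),\\
\langle V\phi^+_\varepsilon,\psi^-_\varepsilon\rangle&=c_2\textstyle\int\phi\int\psi+o(1).
\end{aligned} \tag{6}
$$

The first two lines follow from $\int_0^1\Lambda^2=\frac13$ and the boundedness of $\partial_zu_\varepsilon$.

For the others, let $x,y\in D\cap\partial W$ and set

$$
P=(\varepsilon\Lambda(z)x,z),\qquad P'=(\varepsilon\Lambda(z')y,z'),\qquad \rho=\varepsilon\Lambda(z)|x-y|.
$$

Since $\Lambda$ is Lipschitz and $y\cdot\nu_y=0$,

$$
|P-P'|=(1+O(\varepsilon))\sqrt{\rho^2+(z-z')^2},\qquad 
(P-P')\cdot\nu_y=\varepsilon\Lambda(z)(x-y)\cdot\nu_y .
$$

The function $k_\rho(z)=\frac12\rho^2(\rho^2+z^2)^{-3/2}$ is a probability density with first absolute moment $\rho$. In $Ku_\varepsilon(P)$, integration in $z'$ produces the planar double-layer kernel multiplied by

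$$
(1+O(\varepsilon))\,\frac{(k_\rho*\Lambda^2)(z)}{\Lambda(z)}=\Lambda(z)+O(\varepsilon).
$$

The planar kernel has absolute integral less than $\frac12$. This proves the third line.

For the single layer, put $\Lambda^\pm=\Lambda\mathbf 1_{\pm z>0}$ and

$$
F(z,\rho)=\int\frac{\Lambda^+(z')\,dz'}{4\pi\sqrt{\rho^2+(z-z')^2}}.
$$

Then

$$
-2\pi\rho\,\partial_\rho F=k_\rho*\Lambda^+=\Lambda^+(z)+O\Big(\rho+\frac{\rho^2}{\rho^2+z^2}\Big).
$$

Integrating in $\rho$ gives

$$
F=c(z)-\frac{\Lambda^+(z)}{2\pi}\log\rho+O\big(\rho+\log(1+\rho^2/z^2)\big).
$$

Taking $\rho=1$ shows that $c\in L^1(-1,1)$. For $\rho=O(\varepsilon)$, the remainder has $z$-integral $O(\varepsilon)$. Multiplying by $\Lambda^\pm(z)\psi(x)\phi(y)$ and integrating proves the last two lines of (6).

For $\eta>0$, keep the nodal values of $u_\varepsilon$ and the cell integrals of the densities. At fixed $\varepsilon$, traces converge in $H^1$ and densities converge in $L^2$ as $\eta\to0$. Energies converge too: $u$ is affine on each quadrilateral, so its sliver energy is $O(\eta)$. We choose $\eta=\eta(\varepsilon)$ so small that the displacement changes all our estimates by $o(1)$.

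**Step 4: the new block.** We describe $d=3$; for $d=2$, omit the signs $\pm$ and the odd densities.

Fix a uniform probability density $\mu$ on one boundary interval of the seed. Put

$$
\chi^\pm=|\log\varepsilon|^{-1/2}(\mu_\varepsilon^\pm-\beta^\pm),
$$

where $\beta^\pm$ is the constant density on a transition boundary cell that makes the mean zero.

Our new basis functions form four groups:

1. $u_\varepsilon$ and $\phi_\varepsilon^++\phi_\varepsilon^-$, for $u$ and $\phi$ in bases of $X_0$ and $Y_0$;
2. the odd densities $\phi_\varepsilon^+-\phi_\varepsilon^-$, for $\phi$ in the same basis;
3. the densities $\chi^\pm$;
4. a basis of $Z$ orthonormal for $(\nabla\cdot,\nabla\cdot)$.

Their number equals the increase in the dimension of the discrete space. By (6) and Step 2, the matrix of $b$ on these functions converges to a block diagonal matrix $L$. Here the terms involving $\beta^\pm$ are bounded before normalization, and so vanish in the limit.

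The first block of $L$ is a positive multiple of the seed matrix. The other three are symmetric positive definite. Thus $\det L$ has the sign of $\Delta$.

**Step 5: decoupling.** Each new function $w$ has trace $o(1)$ in $L^2$. Each new density $\psi$ satisfies

$$
|\langle\psi,g\rangle|\le o(1)\|\nabla_\Gamma g\|_{L^2}.
$$

For $\phi_\varepsilon^\pm$, this holds because it has mean zero in each cross-section, and these have length $O(\varepsilon)$. For $\chi^\pm$, the trace theorem shows that $\mu_\varepsilon^\pm-\beta^\pm$ is uniformly bounded as a functional on $H^1$ of the boundary patch. It annihilates constants, so Poincaré's inequality applies.

Return to the original coordinates, multiplying functions by $h^{1-d/2}$ and densities by $h^{-d/2}$. The new block is unchanged; for $d=2$ this uses the zero means. The new basis functions are uniformly bounded in $H^1(\Omega)\times H^{-1/2}(\Gamma)$, and

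$$
\|w\|_0+\|\psi\|_{-1}=o(1)\,h^{1/2}.
$$

By (3) and the mapping properties of $V$ and $K$, every boundary term pairing a new function with an old function of unit norm is $o(1)$.

The same holds for $(\nabla u_h,\nabla w)$. For $w=u_\varepsilon$, the support has vanishing relative volume in the patch. For $w\in Z$, integrate by parts on the old simplices and use (5).

Let $B_h$ be the old matrix in an orthonormal basis. We have shown that the full new matrix is $B_h\oplus L+o(1)$ in operator norm. By Lemma 5, $\|B_h^{-1}\|$ is bounded. Hence, for one sufficiently small $\varepsilon$ and all $h$, the new matrix is invertible. In particular, our functions form a basis. The determinant has the sign of $\Delta(s)\det B_h$ for $s=0,1$.

**Step 6: conclusion.** In the nodal basis, the determinant depends continuously on $s$. It therefore has a first zero $s_h\in(0,1)$. This gives the singular family.

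At $s_h$, choose a nonzero $(v_h,\psi_h)$ with $b(\,\cdot\,;v_h,\psi_h)=0$ on the discrete space. Ellipticity of $V$ implies $v_h\ne0$. By Baire's theorem, some $f\in C^\infty(\overline\Omega)$ satisfies $(f,v_h)\ne0$ for every $h$ in the sequence.

For this $f$, the system at $s_h$ has no solution. The solutions for $s<s_h$ must therefore tend to infinity as $s\uparrow s_h$. The boundary equation bounds $\phi_h$ in terms of $u_h$, so we can choose $s<s_h$ with $\|u_h\|\ge1/h$. ∎

## 4. Every angle: proof of Theorem 1(i)

Place $n$ nodes on the sides of $W$, at least one on each side. Join them and the tip to a point on the bisector. This is a seed with $\dim X_0=\dim Y_0=n-1$.

Let $M$ and $B$ be the matrices of $\langle\psi,u\rangle$ and $\langle\psi,(\frac12-K)u\rangle$. Use hat functions and differences of uniform probability densities as bases. At $a=0$,

$$
\Delta=\det\begin{pmatrix}0&-M^{\mathsf T}\\B&V\end{pmatrix}=\det M\,\det B .
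$$

The operator $K$ couples only opposite sides of $W$. In terms of distances from the tip, its kernel is

$$
-\frac1{2\pi}\,\frac{r\sin\omega}{r^2-2r\rho\cos\omega+\rho^2}. \tag{7}
$$

Its integral over $\rho>0$ is $\kappa=(\omega-\pi)/2\pi$, and $0<|\kappa|<\frac12$.

Put node $j$ at distance $q^j$ from the tip, and give the tip index $0$. Let $j'$ and $j''$ be the last indices before $j$ on the same and the opposite side, respectively. Take these to be $0$ if there is no such node.

Let $q\to\infty$. After rescaling by $q^{-j}$, the interval ending at node $j$ tends to $(0,1)$. On the opposite side, $u$ tends boundedly and pointwise to $u_{j''}$. The mean of $(\frac12-K)u$ over this interval therefore tends to

$$
(B_\kappa u)_j=\tfrac14(u_{j'}+u_j)-\kappa u_{j''}.
$$

The mean of $u$ itself is $2(B_0u)_j$.

Solve $B_\kappa u=0$ recursively from $u_0=1$:

$$
u_j=4\kappa u_{j''}-u_{j'}. \tag{8}
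$$

Let $p(\kappa)$ be the difference of the resulting values at the two outermost nodes.

Append this difference functional as a row to the $n\times(n+1)$ matrix $B_\kappa$. By forward substitution, the determinant of the resulting square matrix is $\pm4^{-n}p(\kappa)$. Since $B_\kappa1=(\frac12-\kappa)1$, factoring out the constants gives

$$
\lim_{q\to\infty}\det B=c\,\frac{p(\kappa)}{1-2\kappa},
$$

with $c\ne0$ independent of $\kappa$. Hence, for large $q$, $\Delta$ has the sign of $p(\kappa)p(0)$, provided this product is nonzero.

Take $n$ odd, with $(n+1)/2$ nodes on one side and $(n-1)/2$ on the other. We compare two orderings.

*Separated nodes.* Suppose all nodes of one side come first. Each step of (8) is a reflection, and two consecutive steps on the same side cancel. Exactly one reflection remains. Thus $p(\kappa)=\pm(4\kappa-2)$, and $p(\kappa)p(0)>0$.

*Alternating nodes.* Write $2\kappa=\cos\theta$ with $0<\theta<\pi$. Then (8) becomes $u_j=2\cos\theta\,u_{j-1}-u_{j-2}$, with $u_{-1}=u_0=1$. Hence

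$$
u_j=\frac{\cos((j+\frac12)\theta)}{\cos(\theta/2)},\qquad p(\kappa)=u_n-u_{n-1}=-2\tan(\theta/2)\sin n\theta .
$$

So $p(\kappa)p(0)$ has the sign of $\cos n\alpha$, where $\alpha=|\theta-\pi/2|\in(0,\pi/2)$. The odd multiples of $\alpha$ are spaced less than $\pi$ apart. Some odd $n\ge3$ therefore gives $\cos n\alpha<0$.

Fix this $n$ and a large $q$. The two seeds have determinants of opposite signs at $a=0$, and hence for all $0<a<a_0$, for some $a_0>0$. Moving the nodes linearly along their own sides joins the two seeds. Proposition 6 applies. ∎

## 5. The sharp constant: proof of Theorem 1(ii)

Let $W=\{(x,y):0<y<\gamma x\}$, where $\gamma=\tan\omega$ will tend to zero. Fix a small $\ell>0$ and put

$$
x_0=0,\qquad x_1=1,\qquad x_2=1+\ell^2,\qquad x_3=x_2+\ell .
$$

Let $h_j$ and $\bar x_j$ be the length and midpoint of $(x_{j-1},x_j)$.

For $0\le\tau\le\gamma^{3/4}$, consider the four affine functions

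$$
1-x,\qquad \frac{x-1}{\ell^2}+\frac\tau\gamma y,\qquad \frac{x_3-x}{\ell}+\frac\tau\gamma y,\qquad 0. \tag{9}
$$

Cut $W$ along the three lines on which consecutive functions agree. The $j$th cut joins $(x_j,0)$ to a point of the upper side with abscissa $x_j+O(\tau)$.

We obtain a seed with one triangle and two quadrilaterals, which share the vertex $p_*=(x_2,0)$. The functions (9) define an element $u\in X_0$. We show that $\Delta>0$ at $\tau=0$ and $\Delta<0$ at $\tau=\gamma^{3/4}$.

Let $\mathcal S$ be the planar single-layer potential. For $v\in X_0$ and mean-zero densities, Green's formula gives

$$
\langle\psi,(\tfrac12-K)v\rangle=\langle\psi,v\rangle-\int_W\nabla v\cdot\nabla\mathcal S\psi,\qquad
\langle V\phi,\psi\rangle=\int_{\mathbb R^2}\nabla\mathcal S\phi\cdot\nabla\mathcal S\psi. \tag{10}
$$

**The densities.** Let $\Sigma$ be the two-dimensional space of mean-zero piecewise constants on the lower side. Let $\delta_j$ be the uniform probability density on the $j$th upper interval minus that on the $j$th lower interval. Then $Y_0=\Sigma\oplus\operatorname{span}\{\delta_1,\delta_2,\delta_3\}$.

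Put $R_j=W\cap\{x_{j-1}<x<x_j\}$ and $F_j=h_j^{-1}\mathbf 1_{R_j}(0,1)$. We claim that

$$
\|\nabla\mathcal S\delta_j-F_j\|_{L^2(\mathbb R^2)}=o(\sqrt\gamma),\qquad \|F_j\|^2=\gamma\bar x_j/h_j. \tag{11}
$$

If $\tau=0$, then $\langle\delta_j,g\rangle=\int F_j\cdot\nabla g$ for all test functions $g$. Thus $\nabla\mathcal S\delta_j$ is the orthogonal projection of $F_j$ onto gradients. After the substitution $y=\gamma y'$, the field $F_j$ is independent of $\gamma$. By Plancherel's theorem, the squared error divided by $\gamma$ is the integral of a fixed $L^1$ function against

$$
\frac{\gamma^2\xi_1^2}{\gamma^2\xi_1^2+\xi_2^2}.
$$

This tends to zero by dominated convergence.

For $\tau>0$, the density changes by a mean-zero function on the upper side with $L^{5/4}$ norm $O(\tau^{4/5})=o(\sqrt\gamma)$. The logarithmic kernel defines a bounded form on $L^{5/4}$ of a bounded interval. This proves (11).

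**The functions.** The space $X_0$ is spanned by the positive parts of the three affine functions $x_j-x+O(\tau/\gamma)y$ that vanish on the cuts. An element $v\in X_0$ is thus determined by its lower trace. If that trace is fixed, then

$$
\|\nabla v\|^2=O(\gamma+\tau^2/\gamma)=o(1),\qquad \langle\delta_j,v\rangle=O(\tau)=o(\sqrt\gamma). \tag{12}
$$

The lower nodal values of $u$ are $1,0,1,0$. Its three lower interval means are equal, so $u$ annihilates $\Sigma$.

Let $v_1,v_2\in X_0$ have as lower traces the hat functions at $x_0$ and $x_1$. Their interval means are $(\frac12,0,0)$ and $(\frac12,\frac12,0)$. Their pairing matrix $M$ with a fixed basis of $\Sigma$ is therefore invertible.

**The determinant.** Divide the basis into two groups:

$$
\{v_1,v_2,\text{ a basis of }\Sigma\}\qquad\text{and}\qquad\{u/\|\nabla u\|,\ \delta_j/\sqrt\gamma\ \ (j=1,2,3)\}.
$$

For $\sigma\in\Sigma$, the field $\nabla\mathcal S\sigma$ is a fixed element of $L^2(\mathbb R^2)$. Its norm on $D\cup R_1\cup R_2\cup R_3$ tends to zero. Together with (10)–(12), this shows that all matrix entries between the two groups tend to zero.

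The first block tends to $\begin{pmatrix}0&-M^{\mathsf T}\\M&V\end{pmatrix}$, whose determinant is $(\det M)^2>0$.

For the second block, put

$$
m_j=\langle\delta_j,u\rangle,\qquad t_j=\int_W\nabla u\cdot\nabla\mathcal S\delta_j .
$$

At both endpoint values of $\tau$, this block is bounded, as the formulas below show. Its density part tends to $\operatorname{diag}(\bar x_j/h_j)$. Its scalar Schur complement is

$$
a+\frac1{\gamma\|\nabla u\|^2}\sum_{j=1}^3\frac{h_j}{\bar x_j}\,m_j(m_j-t_j)+o(1). \tag{13}
$$

At $\tau=0$, all $m_j$ vanish, so (13) tends to $a>0$.

At $\tau=\gamma^{3/4}$, the upper nodal values of $u$ are $1,\ r,\ 1+\tau x_2,\ 0$, where $0\le r\le\tau\ell^2$. Hence

$$
m_1=\frac r2,\qquad m_2=\frac{r+\tau x_2}2,\qquad m_3=\frac{\tau x_2}2 .
$$

From (9) and (11),

$$
t_1=o(\tau),\qquad t_j=\tau\bar x_j+o(\tau)\quad(j=2,3),\qquad
\gamma\|\nabla u\|^2=\tau^2\big(\bar x_2\ell^2+\bar x_3\ell+o(1)\big).
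$$

In the last formula, $\partial_xu$ contributes only $O(\gamma^2)=o(\tau^2)$.

The sum in (13) is therefore $\tau^2(-\ell/4+O(\ell^2)+o(1))$. As $\gamma\to0$, (13) tends to

$$
a-\tfrac14+O(\ell).
$$

Given $a<1/4$, choose $\ell$ so that this limit is negative. For every sufficiently small $\gamma$, the endpoint determinants then have opposite signs. Proposition 6 applies with $d=3$. ∎

## 6. Elasticity: proof of Theorem 2

On a straight line, the Kelvin kernels [HW] reduce to a logarithm plus a constant matrix for $V$, and to a Hilbert transform times a rotation for $K$. Their Fourier symbols, with $V$ acting on mean-zero densities, are

$$
\frac{c_V}{|\xi|}I\quad\text{and}\quad k_0\operatorname{sgn}(\xi)J,\qquad 
c_V=\frac{\lambda+3\mu}{4\mu(\lambda+2\mu)},\quad k_0=\frac{\mu}{2(\lambda+2\mu)}.
$$

Here $J$ is a constant Hermitian matrix with eigenvalues $\pm1$. We may use complex functions, since this does not change the inf-sup constant.

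**A discrete surface wave.** Near the midpoint of an initial boundary edge, the rescaled mesh is a fixed lattice triangulation of a half-plane. Index its nodes by $(j,k)\in\mathbb Z\times\mathbb N_0$, with the boundary nodes at the integers.

For $0<\theta<2\pi$, consider

$$
u_{jk}=e^{ij\theta}U_k,\quad U\in\ell^2,\qquad \phi|_{(j,j+1)}=e^{i(j+1/2)\theta}\Phi .
$$

The elastic energy per period is a bounded Hermitian form in $U$, continuous in $\theta$. Korn's inequality in the half-plane, applied to long truncations, bounds it below by a positive multiple of $|1-e^{i\theta}|^2\|U\|_{\ell^2}^2$. Minimizing over $U_1,U_2,\dots$ gives a positive definite $2\times2$ matrix $S(\theta)$, continuous in $\theta$.

Put

$$
c=\cos\frac\theta2,\qquad s=2\sin\frac\theta2,\qquad \xi_l=\theta+2\pi l,\qquad \zeta=\sum_{l\in\mathbb Z}|\xi_l|^{-3}.
$$

On the boundary,

$$
u=\sum_l(s/\xi_l)^2e^{i\xi_lx}U_0,\qquad \phi=\sum_l(s/\xi_l)e^{i\xi_lx}\Phi.
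$$

The mean of $e^{i\xi_lx}$ on $(j,j+1)$ is $e^{i(j+1/2)\theta}s/\xi_l$. The homogeneous discrete equations thus become

$$
aS(\theta)U_0=c\,\Phi,\qquad (\tfrac c2I-k_0s^3\zeta J)U_0+c_Vs^2\zeta\,\Phi=0 .
$$

They have a nonzero solution precisely when the Hermitian matrix

$$
H(\theta)=aS(\theta)+\frac{c^2}{2c_Vs^2\zeta}I-\frac{k_0cs}{c_V}J
$$

is singular.

We have $H(\pi)=aS(\pi)>0$. For small $c>0$, the sum of the last two terms has a negative eigenvalue. Hence, for every sufficiently small $a$, the least eigenvalue of $H$ vanishes at some $\theta\in(0,\pi)$.

For the explicit bound, normalize $\lambda=\mu=1$. On the right isosceles lattice, taking $U_k=0$ for $k\ge1$ gives $\int|\nabla u|^2\le3|U_0|^2$ per period. The energy density is at most $4|\nabla u|^2$, so $S\le12I$. Also $\zeta\ge2/\pi^3$. At $c=0.09$, the least eigenvalue of $H$ is at most

$$
12a+\frac{3c^2}{2s^2\zeta}-\frac{cs}2<12a-0.042 .
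$$

This is negative for $a\le1/300$.

**Localization.** Truncate the wave to $1\le j\le n$, $k\le n$, and subtract from it its translate by one period. The resulting pair $(u,\phi)$ has compact support, $\int\phi=0$, and $\|\nabla u\|\ge c'\sqrt n$ for some $c'>0$.

Before taking the difference, the nodal residual of the first equation is supported near the boundary of the truncation. It has $\ell^2$ norm $o(\sqrt n)$. Summation by parts bounds the final residual, tested with $v$, by $o(\sqrt n)\|\nabla v\|$.

Let $g=(\frac12-K)u+V\phi$. The Fourier series of its cell means is a Dirichlet kernel centred at $\theta$, times a continuous function on $(0,2\pi)$ that vanishes at $\theta$. This function is bounded, because the difference cancels the pole of the single-layer symbol. By Parseval's and Fejér's theorems, the cell means have $\ell^2$ norm $o(\sqrt n)$.

Now fix $n$, and place $u(\cdot/h)$ and $h^{-1}\phi(\cdot/h)$ at the midpoint of the initial edge. On that edge, the preceding calculation applies exactly. On the rest of $\Gamma$ the kernels are smooth, and the boundary residual is $O_n(h)$.

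By (3), the total discrete residual has dual norm $o(\sqrt n)+O_n(h^{1/2})$. Divide by $\|\nabla u\|$, let $h\to0$, and then let $n\to\infty$. ∎

## 7. The second-kind equation: proof of Theorem 3

We use nearly coincident faces, as in the open-book polyhedra of [CS]. Let $\Omega$ be the pyramid with apex $0$ whose base, in the plane $x_3=1$, has the successive vertices

$$
(0,0),\qquad(2,\eta),\qquad(1,0),\qquad(2,-\eta).
$$

It is star-shaped with respect to a ball, and hence Lipschitz. Let $F_1,F_2,F_3$ be the lateral faces in the planes

$$
x_2=\eta(x_1-x_3),\qquad x_2=\eta x_1/2,\qquad x_2=-\eta(x_1-x_3).
$$

As $\eta\to0$, their outward normals tend to $\sigma_j(0,1,0)$, where $(\sigma_1,\sigma_2,\sigma_3)=(-1,1,1)$.

**Three triangles.** Let $I_1=[\frac54,\frac74]$. Let $I_2$ and $I_3$ be its initial and final subintervals of relative length $s\in[\frac13,\frac23]$. Let $T_j\subset F_j$ be the triangle with vertex $0$ given by $x_1/x_3\in I_j$. Let $e_j$ be its $L^2$-normalized indicator.

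The double-layer potential of a triangle is its signed solid angle divided by $4\pi$. For $j\ne k$, dominated convergence therefore gives, as $\eta\to0$,

$$
2\langle e_j,Ke_k\rangle\to\pm\sigma_kG_{jk},\qquad G_{jk}=\frac{|I_j\cap I_k|}{\sqrt{|I_j||I_k|}}.
$$

The sign records whether $T_j$ lies above or below $T_k$ in the $x_2$ direction, so it is antisymmetric in $j,k$. The diagonal entries vanish.

The determinant of $I-2K$ on these three functions thus tends to

$$
1+\sum_{j<k}\sigma_j\sigma_kG_{jk}^2=1-2s+\frac{(2s-1)_+^2}{s^2}.
$$

This equals $\frac13$ at $s=\frac13$ and $-\frac1{12}$ at $s=\frac23$. Fix $\eta$ so small that these two signs persist. The matrix is invariant under dilation about $0$.

**Insertion.** Uniformly refine a triangulation of $\Gamma$ that contains the lateral faces as elements. If no subsequence has uniformly bounded Galerkin inverses in $L^2$, the uniform boundedness principle proves the theorem. Otherwise, pass to such a subsequence.

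Write $F_j=(0,Q,Q')$ and $T_j=(0,p,p')$, with $Q,p,p',Q'$ in this order. In coordinates rescaled by $1/h$, the element at the apex is $F_j$. Replace it by

- the tiny triangle $\varepsilon T_j$;
- the thin triangles $(0,Q,\varepsilon p)$, $(\varepsilon p,Q,\varepsilon p')$ and $(0,\varepsilon p',Q')$;
- the large triangle $(\varepsilon p',Q,Q')$.

This preserves conformity. Use the normalized indicators of the tiny and thin triangles as new basis functions. Map old functions into the new space by setting them to zero on these triangles. This changes them by a relative amount $O(\sqrt\varepsilon)$.

For a mapped old function $\phi$ and a new basis function $e$, in the original coordinates,

$$
|\langle\phi,Ke\rangle|+|\langle e,K\phi\rangle|\le C\|\phi\|_{L^4}\|e\|_{L^{4/3}}\le C\varepsilon^{1/4}\|\phi\|_{L^2}.
$$

Group the thin triangles according to the lateral edge to which they shrink. As $\varepsilon\to0$, these groups decouple from each other and from the tiny triangles. Indeed, in rescaled coordinates, the part of a normalized thin indicator within distance $r$ of the apex has $L^2$ norm $O(\sqrt r)$. Its remaining part interacts with the other groups through a bounded kernel, and all the $L^1$ norms tend to zero.

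Each thin group lies on a dihedral wedge of some opening $\omega$. Schur's test for (7), with weight $r^{-1/2}$, bounds the norm of $K$ on that wedge by

$$
\frac{|\sin\omega|}{2\pi}\int_0^\infty\frac{\rho^{-1/2}\,d\rho}{1-2\rho\cos\omega+\rho^2}=\frac12\Big|\cos\frac\omega2\Big|<\frac12 .
$$

The thin blocks of $\frac12-K$ are therefore uniformly coercive, and have positive determinants.

For one sufficiently small $\varepsilon$ and every $h$, the full determinant consequently has opposite signs at $s=\frac13$ and $s=\frac23$. It vanishes in between. The resulting singular meshes form a regular family. ∎

## 8. The stable coupling: proof of Theorem 4

The exact fields satisfy $V\phi=(K-\frac12)u$ and $V\partial_\nu w=(K+\frac12)u$. Adding these gives $V\sigma=2Ku$. Green's formula for $w$ then shows that (2) is consistent.

We use the contraction estimate of Steinbach and Wendland [SW], in the form used in [OS]. There is $c_K<1$ such that, for all $\sigma\in H^{-1/2}(\Gamma)$ and $w\in H^1(\Omega)$,

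$$
|\langle\sigma,(\tfrac12+K)w\rangle|^2\le c_K\langle V\sigma,\sigma\rangle\|\nabla w\|^2 .
$$

Let $\mathcal B$ be the form in (2). For $U=(u,w,\sigma)$, put

$$
|U|^2=\|\nabla u\|^2+\|\nabla w\|^2+\langle V\sigma,\sigma\rangle.
$$

Since $u=w$ on $\Gamma$,

$$
\begin{aligned}
\mathcal B(U,U)&=(A\nabla u,\nabla u)+\|\nabla w\|^2-2\langle\sigma,(\tfrac12+K)w\rangle+\langle V\sigma,\sigma\rangle\\
&\ge(A\nabla u,\nabla u)+(1-\sqrt{c_K})\big(\|\nabla w\|^2+\langle V\sigma,\sigma\rangle\big)\ \ge\ c\,|U|^2 .
\end{aligned}
$$

Let $\|U\|$ be the full product norm, and let $N$ be the discrete dual norm of $\mathcal B(U,\cdot)$. The last inequality gives $|U|^2\le CN\|U\|$.

Testing with $(0,0,1)$ and using $-2K1=1$ bounds the mean of $u$ on $\Gamma$ by $C(N+|U|)$. Poincaré's inequality then gives $\|U\|\le C(N+|U|)$.

Together these imply $\|U\|\le CN$, with $C$ independent of $X$ and $Y$. This is the discrete inf-sup condition. Unique solvability and quasi-optimality follow. ∎
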